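\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{\mathbb C}
\def\DD{\mathbb D}
\def\cDD{\overline{\mathbb D}}
\def\CO{\mathcal O}
\def\bs{\boldsymbol}
\def\phi{\varphi}
\def\Ree{\operatorname{Re}}
\def\Imm{\operatorname{Im}}

\title[Monotonicity of the multipole Lempert function]
{An elementary proof of the monotonicity of the multipole Lempert function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Nikolov--Pflug theorem that adding poles does
not increase the Lempert function. Each new pole is placed on an analytic
disc by an explicit formula.
\end{abstract}

\maketitle

Fix a domain $D\subset\CC^n$ and write $\DD$ for the open unit disc.
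Consider a function $\bs p:D\to[0,\infty)$ whose \emph{pole set}
$A=|\bs p|:=\{a\in D:\bs p(a)>0\}$ is non-empty and at most countable. For
$\varnothing\neq B\subset A$, let $\bs p_B$ be the function equal to $\bs p$
on $B$ and to $0$ elsewhere.

A \emph{competitor} for $\bs p$ at $z\in D$ is a disc $f\in\CO(\DD,D)$ with
$f(0)=z$, together with \emph{nodes} $\lambda_a\in\DD$ such that
$f(\lambda_a)=a$ for all $a\in A$. The \emph{Lempert function} with weighted
poles (cf.\ \cite{Com,Wik1}) is
$$
l_D(\bs p,z):=\inf\prod_{a\in A}|\lambda_a|^{\bs p(a)},
$$
where the infimum runs over all competitors. All the factors lie in $[0,1)$,
so the product is the infimum of its finite subproducts.

For convex $D$ and finite $A$, the inequality
$l_D(\bs p,\cdot)\le l_D(\bs p_B,\cdot)$ is due to F.~Wikstr\"om
\cite{Wik1}. N.~Nikolov and P.~Pflug \cite{NP} removed both restrictions,
which answered a question of his. Their proof combines Arakelian's theorem
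with interpolation by Blaschke products. The version in
\cite[Theorem 1.5.1]{Nik} quotes an Arakelian theorem with interpolation
instead. A related construction of F.~Forstneri\v c and J.~Winkelmann
\cite{FW} adds points to a disc one at a time, by means of a Mergelyan-type
theorem with interpolation. In all these arguments a map is approximated on a
disc with a segment attached. One then returns to $\DD$ by Riemann mappings,
which move the nodes and must be shown to converge to the identity.

The aim of this note is to replace both steps by a single formula, (1) below,
which leaves the nodes where they are. The only approximation result needed
is that of Weierstrass on $[0,1]$. We obtain the main theorem of \cite{NP} in
full.

\begin{theorem}\label{main}
Let $D\subset\CC^n$ be a domain and let $\bs p:D\to[0,\infty)$ have a
non-empty, at most countable pole set $A$. Then at every $z\in D$ there is a
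competitor for $\bs p$, and
\begin{align*}
l_D(\bs p,z)
&=\inf\{l_D(\bs p_B,z):\varnothing\neq B\subset A,\ B\text{ finite}\}\\
&=\inf\{l_D(\bs p_B,z):\varnothing\neq B\subset A\}.
\end{align*}
\end{theorem}

Denote by $\CO(\cDD,D)$ the set of maps that are holomorphic near $\cDD$ and
send $\cDD$ into $D$. The theorem rests on the following lemma.

\begin{lemma}\label{one}
Let $\phi\in\CO(\cDD,D)$, let $\Lambda\subset\DD$ be finite, and let
$a\in D$. For all $s<1$ close enough to $1$ there are discs
$\phi_s\in\CO(\cDD,D)$ such that
$$
\phi_s=\phi\ \text{ on }\Lambda,\qquad \phi_s(s)=a,
$$
and $\phi_s\to\phi$ locally uniformly on $\DD$ as $s\to1$.
\end{lemma}

\begin{proof}
Choose a polynomial map $\gamma:\CC\to\CC^n$ with
$$
\gamma(0)=\phi(1),\qquad\gamma(1)=a,\qquad\gamma([0,1])\subset D.
$$
It suffices to take a Bernstein polynomial of high degree of a path in $D$
from $\phi(1)$ to $a$, since these polynomials have the same end points as
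the path and converge to it uniformly.

Put $P(\zeta):=\prod_{\lambda\in\Lambda}(\zeta-\lambda)$. For $s\in(0,1)$
with $\Lambda\subset s\DD$ define, using the principal logarithm,
\begin{equation}
h_s(\zeta):=\frac{\log(1-s\zeta)}{\log(1-s^2)},\qquad
\phi_s:=\phi+\frac{P}{P(s)}\,\bigl(\gamma\circ h_s-\phi(s)\bigr).
\end{equation}
Both maps are holomorphic near $\cDD$. Clearly $\phi_s=\phi$ on $\Lambda$,
and $h_s(s)=1$ gives $\phi_s(s)=a$.

Now let $s\to1$, so that $M_s:=-\log(1-s^2)\to\infty$. On each compact subset
of $\cDD\setminus\{1\}$ the numerator of $h_s$ stays bounded, so $h_s\to0$
uniformly there. Since $\gamma(0)=\phi(1)$ and $P(1)\ne0$, it follows that
\begin{equation}
\phi_s\to\phi\quad\text{uniformly on compact subsets of }\cDD\setminus\{1\}.
\end{equation}
Moreover, for $\zeta\in\cDD$ we have $(1-s^2)/2\le|1-s\zeta|\le2$ and
$|\arg(1-s\zeta)|<\pi/2$. Hence
\begin{equation}
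-\frac{\log2}{M_s}\le\Ree h_s\le1+\frac{\log2}{M_s},\qquad
|\Imm h_s|\le\frac{\pi}{2M_s}\qquad\text{on }\cDD.
\end{equation}

It remains to see that $\phi_s(\cDD)\subset D$ for $s$ near $1$. Otherwise
there are $s_k\to1$ and $\zeta_k\in\cDD$ with $\phi_{s_k}(\zeta_k)\notin D$.
Passing to a subsequence, we may assume that $\zeta_k\to\zeta\in\cDD$ and, by
(3), that $h_{s_k}(\zeta_k)\to t\in[0,1]$. If $\zeta\neq1$, then
$\phi_{s_k}(\zeta_k)\to\phi(\zeta)$ by (2). If $\zeta=1$, then (1) gives
$$
\phi_{s_k}(\zeta_k)\to\phi(1)+\bigl(\gamma(t)-\phi(1)\bigr)=\gamma(t).
$$
In either case the limit lies in the open set $D$, a contradiction.
\end{proof}

Next we iterate the lemma.

\begin{proposition}\label{all}
Let $\phi\in\CO(\cDD,D)$, let $\Lambda\subset\DD$ be finite, and let
$A\subset D$ be non-empty and at most countable. Then there is a
$\psi\in\CO(\DD,D)$ with $\psi=\phi$ on $\Lambda$ and $A\subset\psi(\DD)$.
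\end{proposition}

\begin{proof}
List $A$ as $a_1,a_2,\dots$, with repetitions if $A$ is finite. Fix radii
$0<r_0<r_1<\dots$ tending to $1$, and put $\psi_0:=\phi$. Suppose that
$\psi_k\in\CO(\cDD,D)$ and $s_1,\dots,s_k\in\DD$ have been found. Choose
$\delta_k>0$ such that the closed $\delta_k$-neighborhood of $\psi_k(\cDD)$
lies in $D$ and, if $k\ge1$, $\delta_k\le\delta_{k-1}/2$. Lemma \ref{one}
gives $\psi_{k+1}\in\CO(\cDD,D)$ and $s_{k+1}\in\DD$ with
\begin{gather*}
\psi_{k+1}=\psi_k\ \text{ on }\Lambda\cup\{s_1,\dots,s_k\},\qquad
\psi_{k+1}(s_{k+1})=a_{k+1},\\
\|\psi_{k+1}-\psi_k\|\le\delta_k/2\ \text{ on }r_k\cDD.
\end{gather*}
The maps $\psi_k$ converge locally uniformly on $\DD$ to a holomorphic map
$\psi$, with $\psi=\phi$ on $\Lambda$ and $\psi(s_k)=a_k$ for all $k\ge1$.
On $r_k\cDD$ we have $\|\psi-\psi_k\|\le\sum_{j\ge k}\delta_j/2\le\delta_k$,
so $\psi(r_k\cDD)\subset D$. Thus $\psi(\DD)\subset D$.
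\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{all} with $\phi\equiv z$ and $\Lambda=\{0\}$ shows that
competitors exist. Let $L$ denote the infimum over finite sets $B$ in the
statement.

Take a non-empty finite set $B\subset A$ and a competitor
$f$, $(\lambda_b)_{b\in B}$ for $\bs p_B$ at $z$. For
$\max_{b\in B}|\lambda_b|<r<1$, apply Proposition \ref{all} to
$$
\phi(\zeta):=f(r\zeta),\qquad\Lambda:=\{0\}\cup\{\lambda_b/r:b\in B\}.
$$
The resulting disc $\psi$ is a competitor for $\bs p$ at $z$. Its node at
$b\in B$ is $\lambda_b/r$, and its node at $a\in A\setminus B$ is any point of
$\psi^{-1}(a)$. Dropping the factors that come from $A\setminus B$, we get
$$
l_D(\bs p,z)\le\prod_{b\in B}|\lambda_b/r|^{\bs p(b)}.
$$
Letting $r\to1$ and taking the infimum over the competitors and over $B$
gives $l_D(\bs p,z)\le L$.

Conversely, a competitor for $\bs p$ is also one for each $\bs p_B$. So all
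finite subproducts of $\prod_{a\in A}|\lambda_a|^{\bs p(a)}$ are at least
$L$, and hence so is the whole product. Thus $l_D(\bs p,z)=L$.

Finally, for any non-empty $B\subset A$, the equality just proved, applied to
$\bs p_B$, gives $l_D(\bs p_B,z)\ge L$. Hence the two infima in the statement
coincide.
\end{proof}

\begin{remark}
The statement of Proposition \ref{all} is known, even for maps into connected
complex manifolds; see \cite[Theorem 10.1]{AF}, and \cite{Win,FW} for earlier
forms. The idea of extending a disc by a thin tail along a path comes from
\cite{NP,FW}, and our induction follows the pattern of \cite{FW}. Polynomial
paths are the usual tool for joining two points of a domain by a disc
(cf.\ \cite{JP}). Discs that run along paths near boundary points of $\DD$
also occur in the study of ranges of vector-valued analytic functions
(cf.\ \cite{Glo}). What appears to be new is the use of formula (1), which
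attaches the tail and solves the interpolation problem on $\DD$ itself.
\end{remark}

\begin{remark}
The disc $\psi$ in Proposition \ref{all} satisfies
$\|\psi-\phi\|\le\delta_0$ on $r_0\cDD$, where $r_0$ may be as close to $1$
and $\delta_0$ as small as we wish. Replacing $P$ by $P^{N+1}$ in (1) also
preserves the derivatives of order at most $N$ on $\Lambda$. The proofs use
the linear structure of $\CC^n$, so they do not cover general manifolds. They
apply without change to domains in complex Banach spaces.
\end{remark}

As in \cite{NP}, monotonicity with respect to the weights follows.

\begin{corollary}
If $\bs p\le\bs q$ have non-empty, at most countable pole sets, then
$l_D(\bs q,\cdot)\le l_D(\bs p,\cdot)$.
\end{corollary}

\begin{proof}
Put $B:=|\bs p|$. Theorem \ref{main} gives
$l_D(\bs q,\cdot)\le l_D(\bs q_B,\cdot)$. The functions $\bs q_B$ and $\bs p$
have the same competitors, and $|\lambda|^{\bs q(b)}\le|\lambda|^{\bs p(b)}$
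for $\lambda\in\DD$, $b\in B$. Hence
$l_D(\bs q_B,\cdot)\le l_D(\bs p,\cdot)$.
\end{proof}

\end{document}
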